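\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\A{\mathbf A}
\def\B{\mathbf B}
\def\Q{\mathfrak Q}
\def\en{\mathfrak e}
\def\hh{\mathfrak h}
\def\mm{\mathfrak m}
\def\ball{\mathcal B}
\def\Ca{\mathcal C_\alpha}
\def\dr{\partial}
\def\dx{\,{\rm d}}
\def\re{{\rm e}}
\def\eps{\varepsilon}
\def\ess{{\rm ess}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\title{Magnetic Neumann Laplacian on convex cones\\ of arbitrary aperture}
\author{Claude}
\date{Autonomous unpublished manuscript}

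\begin{document}
\maketitle

\begin{abstract}
We study the bound states of the Neumann Laplacian with constant magnetic field on three-dimensional convex cones, with no smallness assumption on the aperture. A smooth strictly convex cone has infinitely many eigenvalues below the essential spectrum if the field points into the cone, and finitely many if the field line through the vertex meets the closed cone nowhere else. If the field lies along a generator, an explicit critical curvature separates the two behaviors. A blunt circular cone has either infinitely many bound states or none. We also prove that a convex wedge has lower energy than its faces whenever the field is tangent to neither of them, and we solve the bound state problem for all corners with non-obtuse dihedral angles. Finally, we exhibit convex polyhedra whose semiclassical ground energy exceeds, at leading order, that of every smooth body.
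\end{abstract}

\section{Introduction}

\subsection{Definition of the operator}
Let $\B\in\R^3$ be a unit vector, let $\A$ be a linear potential with $\curl\A=\B$, and put $\nabla_\A=\nabla+i\A$. The magnetic Neumann Laplacian on a Lipschitz domain $\Omega\subset\R^3$ is the operator of the form
$$\Q(\psi)=\int_\Omega|\nabla_\A\psi|^2\dx X,\qquad \psi,\ \nabla_\A\psi\in L^2(\Omega).$$
We write $E(\B,\Omega)$ for the bottom of its spectrum, $E_\ess(\B,\Omega)$ for the bottom of its essential spectrum, and $N(\B,\Omega)$ for the number of eigenvalues strictly below $E_\ess(\B,\Omega)$, with multiplicity. None of these quantities is affected by a change of gauge, by a translation of $\Omega$, or by the change $\B\to-\B$.

By a \emph{smooth cone} we mean an open convex cone $\Pi$ whose trace on the unit sphere is bounded by a smooth closed curve $\gamma$ of positive geodesic curvature $\kappa$. If $\varphi$ is the arc length of $\gamma$ and $n$ the inward unit normal of $\dr\Pi$, then
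\begin{equation}\label{frenet}
\gamma'=\tau,\qquad \tau'=-\gamma+\kappa n,\qquad n'=-\kappa\tau .
\end{equation}
Near a given generator, with the frame $(\gamma,\tau,n)$ frozen there, $\Pi$ is described by
\begin{equation}\label{graph}
X\cdot n>(X\cdot\gamma)\,G_0\Big(\frac{X\cdot\tau}{X\cdot\gamma}\Big),\qquad G_0(0)=G_0'(0)=0,\quad G_0''(0)=\kappa .
\end{equation}
The basic example is the circular cone of aperture $\alpha\in(0,\pi)$,
$$\Ca=\Big\{x_3>\cot\tfrac\alpha2\,\sqrt{x_1^2+x_2^2}\Big\},\qquad \B_\beta=(0,\sin\beta,\cos\beta),\quad\beta\in[0,\tfrac\pi2],$$
for which $\kappa=\cot\frac\alpha2$.

\subsection{Tangent models and essential spectrum}
We shall use four known facts.
\begin{enumerate}[(F1)]
\item The lowest Neumann eigenvalue of $-\dr_t^2+(t-\xi)^2$ on $\R_+$ is minimal at a unique point $\xi_0>0$, and the minimum is the de Gennes constant $\Theta_0=\xi_0^2\simeq0.590$. Let $u_0>0$ be the normalized eigenfunction and put
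$$C_1=\tfrac13u_0(0)^2\simeq0.254,\qquad \delta_0=\xi_0u_0(0)^2\simeq0.586 .$$
Then $\int(t-\xi_0)^2u_0^2=\Theta_0/2$ and $\int(t-\xi_0)^3u_0^2=C_1/2$. See \cite[Section 3.2]{FH}.
\item We have $E(\B,\R^3)=1$. A half-space whose boundary makes the angle $\theta\in[0,\frac\pi2]$ with $\B$ has an energy $\sigma(\theta)$ which increases continuously and strictly from $\Theta_0$ to $1$. For $0<\theta<\frac\pi2$, $\sigma(\theta)$ is the lowest Neumann eigenvalue of
$$-\dr_s^2-\dr_t^2+V^2,\qquad V=t\cos\theta-s\sin\theta,$$
on $\{t>0\}$. The eigenfunction is positive and of Schwartz class up to the boundary. See \cite{LP,HM02,FH,Ray}.
\item If $\Pi$ is a cone with smooth or polygonal section, $E_\ess(\B,\Pi)$ is the infimum of the energies of the tangent cones at the points of $\overline\Pi\setminus\{0\}$ \cite[Theorem 6.6]{BDP}. For a smooth cone this reads
\begin{equation}\label{ess}
E_\ess(\B,\Pi)=\sigma(\theta_0),\qquad\sin\theta_0=\min_\varphi|\B\cdot n(\varphi)| .
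\end{equation}
\item If the faces of a wedge $W$ make the angles $\theta_1,\theta_2$ with $\B$, then
$$E(\B,W)\le E^*(\B,W):=\min\{\sigma(\theta_1),\sigma(\theta_2)\}.$$
If the inequality is strict, the Neumann problem at energy $E(\B,W)$ has a solution $\re^{i\zeta z}\Phi$. Here $z$ is the coordinate along the edge, $\zeta\in\R$, the gauge does not depend on $z$, and $\Phi\ne0$ is an exponentially decaying eigenfunction on the cross-section. See \cite{Pop15,BDP}.
\end{enumerate}

\subsection{Motivation and main results}
The onset of superconductivity in a body $\Omega$ placed in a strong field is governed by the lowest Neumann eigenvalue $\lambda_h$ of $(-ih\nabla+\A)^2$. Bonnaillie-No\"el, Dauge and Popoff \cite{BDP} proved for bounded corner domains that
\begin{equation}\label{local}
\lim_{h\to0}\frac{\lambda_h}h=\mathscr E(\B,\Omega):=\inf_{X\in\overline\Omega}E(\B,\Pi_X),
\end{equation}
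where $\Pi_X$ is the tangent cone at $X$. For smooth bodies $\mathscr E=\Theta_0$. Two questions are therefore central, and they are stated as (Q1) and (Q2) in \cite{BDPR}. Which cones carry a bound state? For which bodies is the infimum in \eqref{local} attained only at vertices?

In the plane, Kachmar and Sundqvist \cite{KS} recently proved that all convex sectors have an eigenvalue below $\Theta_0$, completing a line of work that began with \cite{Jad,Pan,Bon}. Convex corners thus always favor superconductivity in two dimensions. They propose the analogous strict inequality for three-dimensional wedges as a further problem. That inequality was known for small openings and for some special directions of the field \cite{Pan,Pop13,Pop15}.

For three-dimensional cones, Bonnaillie-No\"el and Raymond \cite{BR13,BR15} showed that the $j$-th eigenvalue on $\Ca$ exists for $\alpha<\alpha_0(j)$ and is equivalent to $2^{-5/2}(4j-1)\sqrt{1+\sin^2\beta}\,\alpha$ as $\alpha\to0$. One aim of \cite{BR15} was to find the orientation of least energy. Existence was extended in \cite{BDPR} to sharp cones of general section. Pan \cite{Pan} treated the octant for fields tangent to a face. To our knowledge nothing was known for smooth cones that are not sharp, and it had not been decided for any $\Ca$ whether the discrete spectrum is finite.

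Our main theorem holds for all apertures. Let $\Xi\simeq0.661$ be the lowest eigenvalue of $-\dr_x^2+x^6/9$ on $\R$, and set
$$\kappa_*=\frac{\Xi^2\,\delta_0^{3/2}}{2\,C_1^2}\simeq1.52 .$$

\begin{theorem}\label{main}
Let $\Pi$ be a smooth cone.
\begin{enumerate}[\rm(i)]
\item If $\B$ or $-\B$ belongs to $\Pi$, then $N(\B,\Pi)=\infty$.
\item If neither $\B$ nor $-\B$ belongs to $\overline\Pi$, then $N(\B,\Pi)<\infty$.
\item If $\pm\B=\gamma(\varphi_0)$, then $N(\B,\Pi)=\infty$ when $\kappa(\varphi_0)>\kappa_*$, and $N(\B,\Pi)<\infty$ when $\kappa(\varphi_0)<\kappa_*$.
\end{enumerate}
\end{theorem}

Thus $\Ca$ has infinitely many bound states for $\beta<\frac\alpha2$ and finitely many for $\beta>\frac\alpha2$. On the line $\beta=\frac\alpha2$ the transition occurs at $\alpha_*=2\operatorname{arccot}\kappa_*\simeq67^\circ$. In contrast with planar sectors, the finite number can be zero.

\begin{theorem}\label{blunt}
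There is $\alpha_1<\pi$ such that, for every $\alpha\in(\alpha_1,\pi)$,
\begin{align*}
N(\B_\beta,\Ca)&=\infty\quad\text{and}\quad E(\B_\beta,\Ca)>\Theta_0&&\text{if }0\le\beta<\tfrac\alpha2,\\
N(\B_\beta,\Ca)&=0\quad\ \ \text{and}\quad E(\B_\beta,\Ca)=\Theta_0&&\text{if }\tfrac\alpha2\le\beta\le\tfrac\pi2 .
\end{align*}
\end{theorem}

\begin{remark}
For sharp cones, the axis is the orientation of least energy at leading order \cite{BR15}. For blunt cones the answer is reversed: the minimizing orientations are exactly those that do not point into the cone.
\end{remark}

We turn to edges and polyhedral corners.

\begin{theorem}\label{wedge}
Let $W$ be a wedge of opening $\alpha\in(0,\pi)$. Then $E(\B,W)<E^*(\B,W)$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $\B$ is tangent to neither face;
\item $\B$ is tangent to a face and $\alpha\le\frac\pi2$, unless $\alpha=\frac\pi2$ and $\B$ is normal to the other face.
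\end{enumerate}
\end{theorem}

In the excluded configuration the variables separate and $E=E^*=\Theta_0$. Part (ii) overlaps with \cite{Pan,Pop13}; we include it because the next result needs it.

\begin{theorem}\label{corner}
Let $\Pi$ be a trihedral cone whose dihedral angles are at most $\frac\pi2$. Then $N(\B,\Pi)\ge1$, except when $\Pi$ is the product of a planar sector by an orthogonal half-line parallel to $\B$. In that case $N(\B,\Pi)=0$.
\end{theorem}

For bounded bodies we obtain two statements in opposite directions.

\begin{theorem}\label{bodies}
\begin{enumerate}[\rm(i)]
\item Let $\Omega$ be a bounded convex polyhedron with dihedral angles at most $\frac\pi2$, for instance a cube or a regular tetrahedron. If $\B$ is parallel to no edge, the infimum in \eqref{local} is attained at vertices only.
\item There are bounded convex polyhedra $\Omega$ with $\mathscr E(\B,\Omega)>\Theta_0$.
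\end{enumerate}
\end{theorem}

\begin{remark}
In case (i) the ground states concentrate at vertices as $h\to0$, by \cite[Section 12.1]{BDP}. Case (ii) cannot occur in the plane. It shows that a convex body with edges and corners can be less favorable to superconductivity than every smooth body.
\end{remark}

\begin{remark}
We do not decide the case $\kappa(\varphi_0)=\kappa_*$, nor the exact set of apertures for which $N(\B_\beta,\Ca)=0$. Obtuse wedges with a field tangent to a face are not covered by Theorem \ref{wedge}. The numerical values of $\Xi$ and $\kappa_*$ play no role in the proofs.
\end{remark}

\subsection{Method of proof and plan of the paper}
The existence results of Section \ref{sec.upper} come from restricting to the cone an exact solution on a larger domain. This device goes back to the study of quadrants and acute sectors \cite{Jad,Pan,Bon}. The difficulty is to determine the sign of the energy that is removed, since the half-space ground state is not explicit. We prove an identity (Lemma \ref{rellich}) which shows that curvature across the field is attractive for every inclination $\theta$. On a cone it creates a Coulomb tail.

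The lower bounds of Section \ref{sec.lower} rest on a sum of squares formula on Lipschitz epigraphs. For a half-plane it is a linear counterpart of the cost function argument of Correggi and Rougerie \cite{CR}. It shows that the normal component $\B\cdot n$ acts as a repulsive magnetic field along the boundary, a mechanism found by Helffer and Morame \cite{HM04} for smooth bodies. Our estimate involves only the slope of the boundary, so it remains valid at a vertex.

When $\B$ lies along a generator, attraction and repulsion both decay like $|X|^{-1}$. We compare their coefficients in Section \ref{sec.crit}. Section \ref{sec.glob} assembles the local estimates. Two computations are postponed to the appendices.

\section{Quasimodes obtained by restriction}\label{sec.upper}

\begin{notation}
To a solution $\psi$ of $-\nabla_\A^2\psi=\lambda\psi$ with the magnetic Neumann condition we attach
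$$\rho=|\psi|^2,\qquad J=\Im(\overline\psi\,\nabla_\A\psi),\qquad \en=|\nabla_\A\psi|^2-\lambda\rho .$$
We have $\Delta\rho=2\en$ and $\Div J=0$, and both $\nabla\rho$ and $J$ are tangent to the boundary.
\end{notation}

\subsection{A boundary identity in the half-space}\label{sec.half}
Fix $\theta\in(0,\frac\pi2)$ and write $b=\sin\theta$, $\sigma=\sigma(\theta)$. We use direct orthonormal coordinates $(r,s,t)$ and take
$$H=\{t>0\},\qquad\B=(0,\cos\theta,\sin\theta),\qquad\A=(V,0,0).$$
Let $u(s,t)$ be the normalized eigenfunction of (F2). For every $k\in\R$,
\begin{equation}\label{modes}
\re^{ikr}u(s-k/b,t)
\end{equation}
solves the Neumann problem in $H$ at energy $\sigma$. Put $g=u(\cdot,0)$ and $\hh=-\dr_s^2+b^2s^2-\sigma$. We have $g\neq0$ by Holmgren's theorem.

\begin{lemma}\label{rellich}
In $L^2(\R)$ we have
$$\langle g,\hh g\rangle=0,\qquad 3\langle g',\hh g'\rangle=2b^2\|g\|^2+\tan^2\theta\,\|\hh g\|^2>0 .$$
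\end{lemma}

\begin{proof}
Let $\mathbf v=(\cos\theta,\sin\theta)$, so that $\mathbf v\cdot\nabla V=0$. If $U$ is a real Schwartz solution of $\Delta U=(V^2-\sigma)U$ in the half-plane, with no boundary condition, the vector field
$$2(\mathbf v\cdot\nabla U)\nabla U-\big(|\nabla U|^2+(V^2-\sigma)U^2\big)\mathbf v$$
is divergence free. Its flux through $\{t=0\}$ vanishes. In terms of traces, this says
\begin{equation}\label{flux}
b\big(\langle U,\hh U\rangle-\|U_t\|^2\big)=2\cos\theta\,\langle U_s,U_t\rangle .
\end{equation}
The choice $U=u$ gives the first identity.

The function $U=\mathbf v\cdot\nabla u$ is also a solution. On $\{t=0\}$ we have $u_t=u_{st}=0$ and $u_{tt}=\hh g$, hence $U=\cos\theta\,g'$ and $U_t=b\,\hh g$. Thus \eqref{flux} becomes
$$\langle g',\hh g'\rangle-\tan^2\theta\,\|\hh g\|^2=2\langle g'',\hh g\rangle .$$
Since $(\hh g)'=\hh g'+2b^2sg$, an integration by parts gives $\langle g'',\hh g\rangle=-\langle g',\hh g'\rangle+b^2\|g\|^2$. The second identity follows.
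\end{proof}

\subsection{Proof of Theorem \ref{main} (i)}
We may assume $\B\in\Pi$, so that $\B\cdot n(\varphi)>0$ for all $\varphi$. Let $\varphi_0$ be a minimum point of this function, and let $\sin\theta$ be the minimum. Then $0<\theta<\frac\pi2$, since $n$ is not constant, and $E_\ess(\B,\Pi)=\sigma(\theta)$. By \eqref{frenet}, $\B\cdot\tau(\varphi_0)=0$.

Take for $H$ the tangent half-space along this generator, with the origin at $R\gamma(\varphi_0)$ and $R$ large. The $s$-axis is then the generator, and the $r$-axis is parallel to $\tau(\varphi_0)$. By \eqref{graph}, in the ball of radius $\sqrt R$ the cone is $\{t>G(r,s)\}$, where
$$0\le G(r,s)=\frac{\kappa r^2}{2R}+O\big(R^{-2}(|r|+|s|)^3\big),\qquad\kappa=\kappa(\varphi_0).$$

Fix a real $c\in C_c^\infty(\R)$ with $\|c\|=1$. For a function $f$ of $s$, or of $(s,t)$, set
$$Tf=(2\pi)^{-1/2}\int c(k)\,\re^{ikr}f(s-k/b)\dx k .$$
By \eqref{modes}, $\psi=Tu$ is a normalized Schwartz eigenfunction in $H$. In particular $\int_H\en=0$. On the boundary,
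$$\en(r,s,0)=|T(g')|^2+b^2|T(sg)|^2-\sigma|Tg|^2 .$$
For real $f\in\mathcal S(\R)$, Plancherel's formula in $r$ and the relation $\langle f,f'\rangle=0$ give
$$\iint r^2|Tf|^2\dx r\dx s=\|c'\|^2\|f\|^2+b^{-2}\|f'\|^2 .$$
Since $\|(sg)'\|=\|sg'\|$, Lemma \ref{rellich} yields
$$\iint r^2\en(r,s,0)\dx r\dx s=\|c'\|^2\langle g,\hh g\rangle+b^{-2}\langle g',\hh g'\rangle=2C(\theta),$$
where
$$C(\theta)=\frac{\|g\|^2}3+\frac{\|\hh g\|^2}{6\cos^2\theta}>0 .$$

Let $\chi$ be a cut-off function supported in the unit ball and equal to $1$ near $0$. Let $\psi_R$ be the restriction of $\chi(\cdot/\sqrt R)\psi$ to $\Pi$. The cut-off changes $\en$ by $O(R^{-\infty})$ in $L^1(H)$. Subtracting the layer $\{0<t<G\}$ from $H$, we obtain
$$\Q(\psi_R)-\sigma(\theta)\|\psi_R\|^2=-\frac{C(\theta)\,\kappa}R+O(R^{-2}).$$
This is negative for large $R$. The values $R=4^j$, with $j$ large, give infinitely many such functions with disjoint supports. The min-max principle concludes the proof.\qed

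\subsection{Proof of Theorem \ref{wedge} (i)}
We begin with two observations. Suppose that the domain and the densities $\rho,J,\en$ are invariant under a line or a plane of translations, and that the densities decay rapidly on the cross-section $\omega$. The weak form of the equation gives
\begin{equation}\label{weak}
\int_\omega f\,\en=-\frac12\int_\omega\nabla f\cdot\nabla\rho,\qquad\int_\omega\nabla f\cdot J=0
\end{equation}
for real locally Lipschitz $f$ such that $f$ and $\nabla f$ grow at most polynomially. In particular $\int_\omega\en=0$.

Next, let $\psi$ be a function on a wedge $W$ such that $|\psi|$ and $|\nabla_\A\psi|$ are invariant along the edge and square integrable on the cross-section. If $|\nabla_\A\psi|^2-\lambda|\psi|^2$ has a negative integral over the cross-section, then $E(\B,W)<\lambda$. Indeed, a cut-off of length $L$ along the edge produces a negative term of order $L$ and an error $O(L^{-1})$.

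Now write $W=H\cap\{\nu\cdot X<0\}$, where $|\nu|=1$ and $\dr H$ makes the smaller angle $\theta$ with $\B$. By assumption $\theta>0$, and $\theta<\frac\pi2$ because the faces are not parallel. Thus $E^*(\B,W)=\sigma(\theta)$, and we may use the notation of Section \ref{sec.half}.

\paragraph{A solution which is invariant along the edge.}
If the edge is parallel to the $r$-axis, we take $\psi=u$ and $y=-s$. Otherwise the edge has a direction $(m,1,0)$. We then put $y=(r-ms)/\sqrt{1+m^2}$ and superpose the solutions \eqref{modes}:
$$\psi=\frac1b\int\re^{ikr-imk^2/(2b)}u(s-k/b,t)\dx k=\re^{ib(sr-ms^2/2)}\int\re^{-ib\zeta(r-ms)-imb\zeta^2/2}\,u(\zeta,t)\dx\zeta .$$
In both cases $\psi$ is a Neumann solution in $H$ at energy $\sigma$, and its densities are rapidly decaying functions on $\omega=\{(y,t):t>0\}$. By Plancherel's formula,
\begin{equation}\label{marginal}
\int\rho(y,t)\dx y=C\int u(s,t)^2\dx s\qquad\text{with }C>0 .
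\end{equation}
The magnetic derivative of $\psi$ along the edge is $i\widetilde V\psi$, where $\widetilde V=by+c_0t$. Here $c_0=\cos\theta$ in the first case and $c_0=m\cos\theta/\sqrt{1+m^2}$ in the second, so that $|\nabla\widetilde V|\le1$. The diamagnetic inequality in the two other directions gives
\begin{equation}\label{dia}
\en\ge\big|\nabla|\psi|\big|^2+(\widetilde V^2-\sigma)\rho .
\end{equation}

For $M>0$, apply \eqref{weak} to $f=\re^{2\Phi}$ with $\Phi=M\min(|\widetilde V|,j)$. Together with \eqref{dia}, this gives Agmon's inequality
$$\int_\omega\big|\nabla(\re^\Phi|\psi|)\big|^2+(\widetilde V^2-\sigma-M^2)\re^{2\Phi}\rho\le0 .$$
Letting $j\to\infty$, we find that $\re^{M|\widetilde V|}|\psi|\in H^1(\omega)$. By the trace theorem,
\begin{equation}\label{agmon}
\int_\omega\re^{2M|\widetilde V|}\rho+\int_\R\re^{2Mb|y|}\rho(y,0)\dx y<\infty\qquad\text{for every }M>0 .
\end{equation}

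\paragraph{Position of the second face.}
Put $d=\nu\cdot X$ and $\omega_a=\omega\cap\{d>a\}$. The set $\omega\cap\{d<a\}$ is the cross-section of a translate of $W$. Since $\int_\omega\en=0$, it suffices to find $a\in\R$ with $\int_{\omega_a}\en>0$. As $b\ne0$, we can write $d=d_1\widetilde V+d_2t$.

Suppose that $d_2\le0$. Then $|\widetilde V|>1$ on $\omega_a$ for large $a$, so $\en\ge(1-\sigma)\rho$ there. The real analytic function $\psi$ does not vanish identically on $\omega_a$, and we are done.

Suppose now that $d_2>0$, and assume for a contradiction that $\int_{\omega_a}\en\le0$ for all $a$. Integrating twice in $a$ and using \eqref{weak}, we get
$$0\ge\int_\omega(d-a)_+^2\,\en=-\int_\omega(d-a)_+\,\nu\cdot\nabla\rho\ge\int_{\omega_a}\rho-\int_{\{t=0\}}(d-a)_+\,\rho\dx y .$$
By \eqref{agmon}, it follows that $\int_{\omega_a}\rho=O(\re^{-Ma})$ for every $M$ as $a\to+\infty$. The set $\{t>k\}$ is covered by $\omega_{d_2k/2}$ and $\{|d_1\widetilde V|\ge d_2k/2\}$. Hence \eqref{marginal} and \eqref{agmon} give
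$$\int_{\{t>k\}}u^2=O(\re^{-Mk})\qquad\text{for every }M .$$
However, $u$ is a positive solution of $\Delta u=(V^2-\sigma)u$, and the coefficient is bounded on the strip $\{|V|<2\}$. Harnack's inequality along a chain of discs gives $u\ge c\,\re^{-Ct}$ on $\{|V|<1,\ t>2\}$. This is the desired contradiction.\qed

\subsection{Non-obtuse cuts}

\begin{lemma}\label{cut}
Let $\Lambda$ be either a half-space tangent to $\B$, or a convex wedge with $E(\B,\Lambda)<E^*(\B,\Lambda)$. Denote by $\nu_j$ the outward normals of its faces. Let $\nu$ be a unit vector outside their span, with $\nu\cdot\nu_j\le0$ for all $j$. Then
$$E\big(\B,\Lambda\cap\{\nu\cdot X<0\}\big)<E(\B,\Lambda),$$
unless $\nu=\pm\B$ and $\nu\cdot\nu_j=0$ for all $j$.
\end{lemma}

\begin{proof}
Let $\omega$ be the cross-section of $\Lambda$ in the span of the $\nu_j$. It is a half-line or a sector, and we call its variable $x$. Write $\nu=c(m-\mathbf e_z)$, where $c>0$, $m$ lies in this span, and $\mathbf e_z$ is a unit vector orthogonal to it. The cut domain is $\Lambda\cap\{z>m\cdot x\}$.

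By (F1) or (F4), there is a Neumann solution $\psi$ in $\Lambda$ at energy $\lambda=E(\B,\Lambda)$ which is a plane wave times an exponentially decaying function of $x$. It satisfies $\mathbf e_z\cdot\nabla_\A\psi=i\widetilde V\psi$, where $\widetilde V(x)$ is real and affine, with $|\nabla\widetilde V|=|\B\times\mathbf e_z|$. If $\Lambda$ is a half-space, the cut domain is a wedge, and all energies below are taken per unit length of its edge.

For small $\delta>0$, the value of $\Q-\lambda\|\cdot\|^2$ at $\re^{-\delta z}\psi$ on the cut domain is
$$\frac1{2\delta}\int_\omega\re^{-2\delta m\cdot x}(\en+\delta^2\rho).$$
By \eqref{weak}, its limit as $\delta\to0$ is
$$-\int_\omega(m\cdot x)\,\en=\frac12\int_\omega m\cdot\nabla\rho=\frac1{2c}\sum_j(\nu\cdot\nu_j)\int_{\dr_j\omega}\rho ,$$
where $\dr_j\omega$ is the side with normal $\nu_j$. The boundary integrals are positive by Holmgren's theorem. So the limit is negative unless all $\nu\cdot\nu_j$ vanish.

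In that last case $m=0$ and the limit is $0$. We then use $\re^{-\delta z+i\eps\vartheta}\psi$ with $\vartheta=\widetilde V(x)\re^{-z}$. Since $J\cdot\mathbf e_z=\widetilde V\rho$, the second identity in \eqref{weak} shows that the limit becomes
$$\int_{\omega\times\R_+}\big(2\eps\nabla\vartheta\cdot J+\eps^2|\nabla\vartheta|^2\rho\big)=-2\eps\int_\omega\widetilde V^2\rho+O(\eps^2).$$
If $\nu\ne\pm\B$, then $\widetilde V$ is not constant, and this is negative for small $\eps>0$.
\end{proof}

The half-space case of Lemma \ref{cut} is Theorem \ref{wedge} (ii).

\begin{proof}[Proof of Theorem \ref{corner}]
The outward normals $\nu_1,\nu_2,\nu_3$ are linearly independent and satisfy $\nu_i\cdot\nu_j\le0$ for $i\ne j$. Let $W_{ij}$ be the wedge formed by the faces $i$ and $j$. By (F3) and (F4), we may number the faces so that
$$E_\ess(\B,\Pi)=\min_{i<j}E(\B,W_{ij})=E(\B,W_{12}).$$
We claim that $E(\B,W_{12})<E^*(\B,W_{12})$. If not, Theorem \ref{wedge} shows that, up to exchanging the indices, $\B=\pm\nu_1$, $\B\cdot\nu_2=0$ and $E(\B,W_{12})=\Theta_0$. Since $\B\ne\pm\nu_3$, Theorem \ref{wedge} (ii) then gives $E(\B,W_{23})<\Theta_0$, contradicting minimality.

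Lemma \ref{cut}, with $\Lambda=W_{12}$ and $\nu=\nu_3$, now gives $E(\B,\Pi)<E_\ess(\B,\Pi)$ outside the exceptional case of the theorem. In that case the variables separate and the spectrum is a half-line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bodies} (i)]
The exterior dihedral angles at a vertex add up to less than $2\pi$, so every vertex is trihedral. By (F4), the least local energy away from the vertices is attained on an edge. By (F3) and Theorem \ref{corner}, the energy at an endpoint of that edge is strictly smaller.
\end{proof}

\section{Lower bounds near an almost flat boundary}\label{sec.lower}
In this section $\B=\mathbf e_3$ and $\A=(0,x_1,0)$.

\subsection{A sum of squares}

\begin{notation}
For $t\ge0$ we set
$$v=t-\xi_0,\qquad w=\frac{u_0'}{u_0},\qquad q=-w'=w^2-v^2+\Theta_0,\qquad p=-(w+qv).$$
\end{notation}

These functions satisfy
\begin{equation}\label{ode}
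q'=-2(v+qw),\qquad p'=2v(v+qw),\qquad q(0)=p(0)=0 .
\end{equation}
We check in Appendix \ref{appB} that
\begin{equation}\label{qp}
0\le q<1,\qquad p^2\le C(1-q),\qquad|w|\le C(1+t),
\end{equation}
and that
\begin{equation}\label{means}
\int_0^\infty qu_0^2=\Theta_0,\qquad\int_0^\infty pu_0^2=C_1,\qquad\int_0^\infty(1-q^2)u_0^2=\delta_0 .
\end{equation}
For $P=(P_1,P_2)\in\mathbb C^2$ define
\begin{equation}\label{M}
M(P)=|P|^2+2q\,\Im(\overline{P_1}P_2)=|P_1-iqP_2|^2+(1-q^2)|P_2|^2 .
\end{equation}
The first expression shows that $M(P)\ge(1-q)|P|^2$.

Let $F$ be a Lipschitz function on an open set $U\subset\R^2$. On the epigraph $\{x_1>F(x_2,x_3)\}$ we use the volume preserving coordinates
$$(t,s,z)=(x_1-F(x_2,x_3),\,x_2,\,x_3).$$
We call $\psi\in H^1$ \emph{admissible} if it has compact support in $[0,\infty)\times U$. We put $\mathcal D=\dr_s+i(F+\xi_0)$ and
\begin{equation}\label{P}
\begin{aligned}
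P_1&=\dr_t\psi-(w+ivF_s)\psi,\\
P_2&=\mathcal D\psi-F_sP_1-ivF_s^2\psi,\\
P_3&=\dr_z\psi-F_zP_1-F_z(w+ivF_s)\psi .
\end{aligned}
\end{equation}

\begin{lemma}\label{sos}
For every admissible $\psi$,
$$\Q(\psi)-\Theta_0\|\psi\|^2=\int\Big(M(P_1,P_2)+|P_3|^2+(\Theta_0-q)F_s^2|\psi|^2+pF_s\,\dr_s|\psi|^2\Big)\dx t\dx s\dx z .$$
If $F$ is smooth, the last term can be replaced by $-pF_{ss}|\psi|^2$.
\end{lemma}

The proof is given in Appendix \ref{appA}.

\subsection{Basic estimates}
Let $\mu(F,U)$ be the bottom of the Dirichlet spectrum on $U$ of the planar magnetic form
$$\mathfrak q(f)=\int_U|f_s+iFf|^2+|f_z|^2 .$$
Its magnetic field is $-F_z$. The usual commutator estimate gives
\begin{equation}\label{comm}
\mathfrak q(f)\ge\Big|\int_UF_z|f|^2\Big|
\end{equation}
for compactly supported $f$.

\begin{proposition}\label{basic}
There are universal constants $c,C>0$ with the following property. If $|\nabla F|\le\eta\le1$ on $U$, then for every normalized admissible $\psi$ and every $T\ge1$,
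\begin{align}
(1-\Theta_0)\int_{\{t>T\}}|\psi|^2&\le\Q(\psi)-\Theta_0+C(\eta^2+T^{-2}),\label{tight}\\
\Q(\psi)&\ge\Theta_0+c\min\{1,\mu(F,U)\}-C\eta^2 .\label{gain}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{P}, $\dr_s|\psi|^2=2\Re\big(\overline\psi(P_2+F_sP_1)\big)$. Since $p^2\le C(1-q)$, this gives
$$\big|pF_s\dr_s|\psi|^2\big|\le\tfrac12M(P_1,P_2)+C\eta^2|\psi|^2 .$$
Lemma \ref{sos} therefore implies, for all admissible $\psi$,
\begin{equation}\label{half}
\Q(\psi)\ge(\Theta_0-C\eta^2)\|\psi\|^2+\int\Big(\tfrac12M(P_1,P_2)+|P_3|^2\Big).
\end{equation}

Take a partition $\chi_1(t)^2+\chi_2(t)^2=1$ with $\chi_2=0$ for $t<T/2$, $\chi_2=1$ for $t>T$, and $|\chi_j'|\le C/T$. We apply \eqref{half} to $\chi_1\psi$. The function $\chi_2\psi$ extends by zero to $\R^3$, so $\Q(\chi_2\psi)\ge\|\chi_2\psi\|^2$. The IMS localization formula then yields \eqref{tight}.

By \eqref{tight} we can fix universal $T$, $c$ and $C$ such that either $\Q(\psi)\ge\Theta_0+c-C\eta^2$, or $\int_{\{t<T\}}|\psi|^2\ge\frac12$. Only the second case needs an argument. On $\{t<T\}$, the functions $v$ and $w$ are bounded and $1-q$ has a positive lower bound. Hence, by \eqref{P},
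$$|\mathcal D\psi|^2+|\dr_z\psi|^2\le C\big(M(P_1,P_2)+|P_3|^2+\eta^2|\psi|^2\big).$$
The constant $\xi_0$ in $\mathcal D$ is a pure gauge, so the integral of the left side over $\{t<T\}$ is at least $\frac12\mu(F,U)$. Now \eqref{gain} follows from \eqref{half}.
\end{proof}

A cruder bound is enough when the field is far from tangent.

\begin{lemma}\label{shear}
Let $n_0$ be a unit vector with $|\B\cdot n_0|=\sin\theta>0$, and let $G:\R^3\to\R$ be $\eta$-Lipschitz. Then, with a universal constant $C$,
$$E\big(\B,\{n_0\cdot X>G(X)\}\big)\ge\Big(1-\frac{C\eta}{\sin\theta}\Big)\sigma(\theta).$$
\end{lemma}

\begin{proof}
We may assume $\eta\le\frac12\sin\theta$. The map $X\mapsto X-G(X)\B/(\B\cdot n_0)$ is a bi-Lipschitz homeomorphism of $\R^3$ with differential $I+O(\eta/\sin\theta)$. It sends the domain onto $\{n_0\cdot X>0\}$. It changes only $x_3$, so it preserves the potential $x_1\dx x_2$. It remains to compare the Rayleigh quotients.
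\end{proof}

\subsection{Estimates on large balls}

\begin{notation}
Let $\ball(X,\ell)$ be the open ball of center $X$ and radius $\ell$. We denote by $\lambda_\Pi(X,\ell)$ the infimum of $\Q(\psi)/\|\psi\|^2$ over the nonzero $\psi\in H^1(\Pi)$ with compact support in $\overline\Pi\cap\ball(X,\ell)$.
\end{notation}

\begin{proposition}\label{balls}
Let $\Pi_k$ be smooth cones, $X_k\in\dr\Pi_k$ and $\ell_k\to\infty$. Let $\Gamma_k$ be nonempty unions of a bounded number of lines through the vertex. Assume that, on $\Sigma_k=\dr\Pi_k\cap\ball(X_k,2\ell_k)\setminus\{0\}$,
\begin{enumerate}[\rm(a)]
\item the oscillation of the normal $n$ is $O(\ell_k^{-1})$;
\item $\ell_k^2|\B\cdot n|\ge m_k\min\{1,\dist(\cdot,\Gamma_k)/\ell_k\}^2$, where $m_k\to\infty$.
\end{enumerate}
Then $\ell_k^2\big(\lambda_{\Pi_k}(X_k,\ell_k)-\Theta_0\big)\to+\infty$.
\end{proposition}

\begin{proof}
We may pass to subsequences freely. Write $\lambda_k=\lambda_{\Pi_k}(X_k,\ell_k)$. Let $n_k$ be the normal at some point of $\Sigma_k$, and put $b_k=|\B\cdot n_k|$. By convexity, $\Pi_k$ coincides in $\ball(X_k,2\ell_k)$ with the interior of the intersection of the tangent half-spaces at the points of $\Sigma_k$. By (a), this set has the form $\{n_k\cdot X>G_k(X)\}$, where $G_k$ is a supremum of affine functions with slopes $O(\ell_k^{-1})$. If $b_k$ stays away from $0$, Lemma \ref{shear} gives $\liminf\lambda_k>\Theta_0$, which is enough.

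Assume now that $b_k\to0$. We move the origin to $X_k$ and take $\mathbf e_1$ along the projection of $n_k$ on $\B^\perp$. The same set is then an epigraph $\{x_1>F_k\}$ with
$$|\nabla F_k|\le\eta_k=C(b_k+\ell_k^{-1}).$$
Over the disc $U_k$ of radius $\ell_k$, the graph lies in $\dr\Pi_k\cap\ball(X_k,2\ell_k)$ and $\dr_zF_k=-\B\cdot n/(\mathbf e_1\cdot n)$.

If $\ell_kb_k\to\infty$, then $\dr_zF_k$ has one sign on $U_k$ and $|\dr_zF_k|\ge b_k/2$. By \eqref{comm} and \eqref{gain}, $\lambda_k-\Theta_0\ge cb_k-Cb_k^2$, which gives the conclusion.

If $\ell_kb_k$ is bounded, then $\eta_k^2=O(\ell_k^{-2})$. By \eqref{gain} it suffices to prove that $\ell_k^2\mu(F_k,U_k)\to\infty$. Suppose not. After rescaling, we obtain normalized functions $f_k$, compactly supported in the unit disc, whose energies for the fields $\beta_k=-\ell_k^2(\dr_zF_k)(\ell_k\,\cdot)$ are bounded. By the diamagnetic inequality and Rellich's theorem, we may assume that $|f_k|$ converges in $L^2$ to a function of norm $1$.

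We may also assume that the rescaled projections of $\Gamma_k$ accumulate only on a finite union $\Gamma$ of lines. Let $\chi$ be a cut-off function supported in a small closed disc which lies in the unit disc and avoids $\Gamma$. On that disc $\beta_k$ is continuous for large $k$, and $|\beta_k|\to\infty$ uniformly by (b). The energy of $\chi f_k$ is bounded, so \eqref{comm} forces $\|\chi f_k\|\to0$. Hence the limit of $|f_k|$ vanishes almost everywhere, a contradiction.
\end{proof}

\section{Reduction to an anharmonic oscillator along a generator}\label{sec.crit}
Assume that $\B=\gamma(\varphi_0)$ and write $\kappa=\kappa(\varphi_0)$. The number
$$\mm(\kappa)=\Xi\,\delta_0^{3/4}\sqrt{\kappa/2}-C_1\kappa$$
has the sign of $\kappa_*-\kappa$.

\begin{proposition}\label{critical}
For every $L>0$,
$$\liminf_{R\to\infty}R\big(\lambda_\Pi(R\B,L\sqrt R)-\Theta_0\big)\ge\mm(\kappa).$$
For every $\delta>0$ there is $L>0$ for which the corresponding $\limsup$ is at most $\mm(\kappa)+\delta$.
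\end{proposition}

\begin{proof}
\emph{Rescaling.} Take $\mathbf e_3=\B$ and $\mathbf e_1=n(\varphi_0)$. By \eqref{graph}, the cone is locally the epigraph of $F(s,z)=zG_0(\pm s/z)$. Put $\ell=\sqrt R$ and $(s,z)=(\ell S,R+\ell Z)$. Uniformly on the disc $D_L=\{S^2+Z^2<L^2\}$, we have
$$\ell F_s\to\kappa S,\qquad\ell^2F_{ss}\to\kappa,\qquad\ell^2F_z\to-\tfrac12\kappa S^2,\qquad F_{sz}=O(\ell^{-3}).$$
Consequently $\ell\big(F(s,z)-F(s,R)\big)\to-\frac12\kappa S^2Z$. We write
$$\psi=\ell^{-1}u_0(t)\,\re^{i\Phi}f(t,S,Z),\qquad\Phi=\tfrac12v^2F_s-\xi_0s-\int_0^sF(s',R)\dx s' .$$
Then $\|\psi\|^2=\int|f|^2\dx\varpi$, where $\dx\varpi=u_0^2\dx t\dx S\dx Z$. Set $\mathsf D=\dr_S-\frac i2\kappa S^2Z$. From \eqref{P} we get
$$(P_1,P_2,P_3)=\ell^{-2}u_0\,\re^{i\Phi}\,\big(\ell f_t,\ \mathsf Df+r_2,\ f_Z+r_3\big),\qquad|r_j|\le C|f_t|+o(1)(1+t^2)|f| .$$
Lemma \ref{sos} becomes
\begin{equation}\label{scaled}
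R\big(\Q(\psi)-\Theta_0\|\psi\|^2\big)=\int\Big(M(\ell f_t,\mathsf Df+r_2)+|f_Z+r_3|^2+(\mathcal W+o(1))|f|^2\Big)\dx\varpi ,
\end{equation}
where $\mathcal W=(\Theta_0-q)\kappa^2S^2-\kappa p$ is bounded and the $o(1)$ is uniform. By \eqref{means}, $\int\mathcal Wu_0^2\dx t=-C_1\kappa$. The limit form will be
$$\Q^{\rm eff}(g)=\delta_0\|\mathsf Dg\|^2+\|g_Z\|^2-C_1\kappa\|g\|^2,\qquad g=g(S,Z).$$
Its infimum over normalized $g\in C_c^\infty(\R^2)$ is $\mm(\kappa)$; see Appendix \ref{appB}.

\emph{Lower bound.} Consider normalized functions $\psi$ supported in $\ball(R\B,L\sqrt R)$, along a sequence $R\to\infty$ on which \eqref{scaled} is bounded above. Fix $T$. Since $M(P)\ge(1-q)|P|^2$, on $(0,T)\times D_L$ we have $\|f_t\|=O(\ell^{-1})$. It follows that $r_j\to0$ in $L^2$ and that $f$ is bounded in $H^1$ on this set.

After a diagonal extraction, $f$ converges on each such set, weakly in $H^1$ and strongly in $L^2$, to a function $g\in H_0^1(D_L)$ independent of $t$. By \eqref{tight}, the mass of $\psi$ in $\{t>T\}$ is at most $CT^{-2}+o(1)$. Thus $f\to g$ in $L^2(\dx\varpi)$ and $\|g\|=1$.

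In \eqref{scaled} we restrict the two nonnegative terms to $\{t<T\}$ and use $M(P)\ge(1-q^2)|P_2|^2$. We pass to the lower limit and then let $T\to\infty$. By \eqref{means}, the result is at least $\Q^{\rm eff}(g)\ge\mm(\kappa)$.

\emph{Upper bound.} Choose a normalized $g\in C_c^\infty(\R^2)$ with $\Q^{\rm eff}(g)<\mm(\kappa)+\delta$, and put
$$f=\chi(t/\ell)\big(g-i\ell^{-1}w(t)\,\mathsf Dg\big),$$
where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Then $\psi$ is supported in $\ball(R\B,L\sqrt R)$ for some fixed $L$. Since $w'=-q$ and $u_0$ decays rapidly, $\ell f_t\to iq\,\mathsf Dg$ and $r_j\to0$ in $L^2(\dx\varpi)$. By \eqref{M} and \eqref{means}, the right side of \eqref{scaled} tends to $\Q^{\rm eff}(g)$, while $\|\psi\|\to1$.
\end{proof}

\section{From local to global estimates}\label{sec.glob}

\subsection{A partition with variable scale}

\begin{lemma}\label{ims}
There is a universal constant $K_0\ge3$ with the following property. Let $\ell:\R^3\to[K_0,\infty)$ be $\frac1{10}$-Lipschitz, and consider the condition
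\begin{equation}\label{cond}
\ell(X)^2\big(\lambda_\Pi(X,\ell(X))-\Theta_0\big)\ge K_0 .
\end{equation}
If \eqref{cond} holds for all $X\in\dr\Pi$, then $\Q(\psi)\ge\int_\Pi(\Theta_0+\ell^{-2})|\psi|^2$ on the form domain. If it holds for all $X\in\dr\Pi$ outside a bounded set, then the spectral subspace of $(-\infty,\Theta_0)$ has finite dimension.
\end{lemma}

\begin{proof}
A Whitney covering provides a locally finite partition $\sum\chi_j^2=1$, with $\chi_j$ supported in a ball $\ball(Y_j,\ell(Y_j)/4)$ and $\sum|\nabla\chi_j|^2\le C_0\ell^{-2}$, where $C_0$ is universal. Put $K_0=2C_0+3$. By the IMS formula,
$$\Q(\psi)-\int(\Theta_0+\ell^{-2})|\psi|^2\ge\sum_j\Big(\Q(\chi_j\psi)-\int\big(\Theta_0+(C_0+1)\ell^{-2}\big)|\chi_j\psi|^2\Big).$$
If the $j$-th ball does not meet $\dr\Pi$, then $\Q(\chi_j\psi)\ge\|\chi_j\psi\|^2$, and the $j$-th term is nonnegative because $\ell\ge K_0$. If the ball contains a point $X\in\dr\Pi$, then it lies in $\ball(X,\ell(X))$ and $\ell^{-2}\le2\ell(X)^{-2}$ on it. The term is then nonnegative provided that \eqref{cond} holds at $X$. This proves the first claim.

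In the second situation, only finitely many terms can be negative. By Rellich's theorem, each of them is nonnegative on a subspace of finite codimension.
\end{proof}

\subsection{Proof of Theorem \ref{main} (ii) and (iii)}
In both cases the function $b(\varphi)=\B\cdot n(\varphi)$ has a zero, so $E_\ess(\B,\Pi)=\Theta_0$ by \eqref{ess}. In case (iii) with $\kappa(\varphi_0)>\kappa_*$, Proposition \ref{critical} provides infinitely many functions with disjoint supports and Rayleigh quotients below $\Theta_0$. Hence $N(\B,\Pi)=\infty$.

For the finiteness statements we use Lemma \ref{ims} with
$$\ell(X)=K(|X|+25K^2)^{1/2},\qquad K\ge K_0 .$$
Let $X_k\in\dr\Pi$ with $R_k=|X_k|\to\infty$, and let $\ell_k=\ell(X_k)\sim K\sqrt{R_k}$. It suffices to show that \eqref{cond} holds along a subsequence. The normal oscillates by $O(\ell_k/R_k)=O(\ell_k^{-1})$ in $\ball(X_k,2\ell_k)$, so condition (a) of Proposition \ref{balls} is satisfied.

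\paragraph{Case (ii).}
By \eqref{frenet}, $b=b'=0$ at a point would imply $\B=\pm\gamma$ there. So the zeros of $b$ are simple, and finite in number. If $\Gamma$ is the union of the lines carrying the corresponding generators, then
$$|\B\cdot n(X)|\ge c\,\dist(X,\Gamma)/|X|\qquad\text{on }\dr\Pi\setminus\{0\}.$$
Condition (b) holds with $m_k=c\,\ell_k^3/R_k\to\infty$, and Proposition \ref{balls} gives \eqref{cond} for large $k$.

\paragraph{Case (iii) with $\kappa=\kappa(\varphi_0)<\kappa_*$.}
We may assume $\B=\gamma(\varphi_0)$, and we choose $K$ so that $K^2\mm(\kappa)>K_0$. By strict convexity, $b\ge0$ vanishes only at $\varphi_0$, and $b''(\varphi_0)=\kappa$ by \eqref{frenet}. Therefore
$$|\B\cdot n(X)|\ge c\,\dist(X,\R_+\B)^2/|X|^2 .$$
If $\dist(X_k,\R_+\B)/\ell_k\to\infty$, then $\ell_k^2|\B\cdot n|\to\infty$ uniformly on $\Sigma_k$, and Proposition \ref{balls} applies. Otherwise there is $L$ such that $\ball(X_k,\ell_k)\subset\ball(R_k\B,L\sqrt{R_k})$ along a subsequence. Proposition \ref{critical} then gives
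$$\liminf\ell_k^2\big(\lambda_\Pi(X_k,\ell_k)-\Theta_0\big)\ge K^2\mm(\kappa)>K_0 .$$
This completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{blunt}}
Put $\eps=\cos\frac\alpha2$. At a point of $\dr\Ca$ with azimuth $\vartheta$,
$$n=(-\eps\cos\vartheta,-\eps\sin\vartheta,\sin\tfrac\alpha2),\qquad\B_\beta\cdot n=\cos\beta\sin\tfrac\alpha2-\eps\sin\beta\sin\vartheta .$$
We first show that, for small $\eps$ and every $\beta$, there is a union $\Gamma$ of at most two lines through $0$ such that
\begin{equation}\label{order2}
|\B_\beta\cdot n(X)|\ge c\,\eps\,\dist(X,\Gamma)^2/|X|^2,
\end{equation}
with $c>0$ universal. If $\beta\le\frac\pi4$, the left side is at least $\frac12$ and any line will do. If $\beta>\frac\pi4$, define $\vartheta_1\in[0,\frac\pi2]$ by $\sin\vartheta_1=\min\{1,\cot\beta\tan\frac\alpha2\}$, and put $\vartheta_2=\pi-\vartheta_1$. Then
$$|\B_\beta\cdot n|\ge\eps\sin\beta\,|\sin\vartheta-\sin\vartheta_1|=2\eps\sin\beta\,\Big|\sin\frac{\vartheta-\vartheta_1}2\,\sin\frac{\vartheta-\vartheta_2}2\Big| .$$
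This gives \eqref{order2} for the lines carrying the generators of azimuths $\vartheta_1$ and $\vartheta_2$.

We now use the $\frac1{10}$-Lipschitz function
$$\ell(X)=\tfrac15\big(\eps^{-1}|X|+\eps^{-2}\big)^{1/2}\ge\frac1{5\eps}.$$
Let $X\in\dr\Ca$ and consider the ball $\ball(X,2\ell(X))$. If $|X|\le\eps^{-1}$, the normal oscillates there by at most $2\eps\le2/\ell(X)$. If $|X|>\eps^{-1}$, then $2\ell(X)\le\frac35|X|$, and the oscillation is at most $C\eps\ell(X)/|X|\le C/\ell(X)$. Moreover, every point $Y$ of the ball satisfies $|Y|\le25\eps\ell(Y)^2\le36\eps\ell(X)^2$. So \eqref{order2} gives
$$\ell(X)^2|\B_\beta\cdot n(Y)|\ge\frac c\eps\Big(\frac{\dist(Y,\Gamma)}{\ell(X)}\Big)^2 .$$

Thus, after a rotation sending the field to $\mathbf e_3$, Proposition \ref{balls} applies to any sequences $\alpha_k\to\pi$, $\beta_k\in[0,\frac\pi2]$ and $X_k\in\dr\mathcal C_{\alpha_k}$. It follows that, for $\alpha$ close enough to $\pi$, condition \eqref{cond} holds for all $\beta$ and all $X\in\dr\Ca$. Lemma \ref{ims} yields the Hardy type inequality
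\begin{equation}\label{hardy}
\Q(\psi)\ge\Theta_0\|\psi\|^2+\int_{\Ca}\frac{25\,\eps^2}{1+\eps|X|}\,|\psi|^2\dx X .
\end{equation}

If $\beta\ge\frac\alpha2$, then $E_\ess=\Theta_0$ by \eqref{ess}, so $E=\Theta_0$ and $N=0$. If $\beta<\frac\alpha2$, then $N=\infty$ by Theorem \ref{main} (i). In particular $E$ is an eigenvalue, and \eqref{hardy} applied to an eigenfunction gives $E>\Theta_0$.\qed

\subsection{Proof of Theorem \ref{bodies} (ii)}
Let $\B=\mathbf e_3$ and $\eps=\pi/(2k)$, where $k$ is a large integer. Let $\Omega$ be the polyhedron circumscribed about the unit sphere and defined by
$$\cos\vartheta\,(x_1\cos\varphi+x_2\sin\varphi)+x_3\sin\vartheta<1\qquad\text{for all }\varphi,\vartheta\in\eps(\mathbb Z+\tfrac12),\ |\vartheta|<\tfrac\pi2 .$$
By (F3), it suffices to prove that $E(\B,\Pi_X)>\Theta_0$ at each vertex $X$.

The faces through a vertex correspond to two consecutive values of $\varphi$ and two consecutive values of $\vartheta$, except at the poles, where $|\vartheta|=\frac\pi2-\frac\eps2$. In all cases their normals are within $C\eps$ of one of them, say $n_0$. Put $b=|\B\cdot n_0|$. Then $b\ge\sin\frac\eps2$, and $|\B\cdot n|\ge b/3$ on each of these faces. Let $b_*>0$ be a small universal constant.

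If $b\le b_*$, the cone $\Pi_X$ is, after a rotation about $\B$, an epigraph $\{x_1>F\}$ with $|\nabla F|\le Cb$. Away from the equator, $F_z$ has one sign, and \eqref{comm} gives $\mu(F,\R^2)\ge b/3$. At a vertex on the equator we can take
$$F=\tan\tfrac\eps2\,|s|+a|z|,\qquad a=\frac{\tan(\eps/2)}{\cos(\eps/2)}\ge b .$$
The field $F_z$ is then constant on each of the half-planes $\{\pm z>0\}$. The Neumann lower bound on these half-planes gives $\mu(F,\R^2)\ge\Theta_0a$. In both situations \eqref{gain} yields
$$E(\B,\Pi_X)\ge\Theta_0+cb-Cb^2>\Theta_0,$$
provided that $b_*$ is small enough.

If $b>b_*$, Lemma \ref{shear} gives $E(\B,\Pi_X)\ge(1-C\eps/b_*)\,\sigma(\arcsin b_*)$. This exceeds $\Theta_0$ for large $k$.\qed

\appendix

\section{Proof of the sum of squares formula}\label{appA}
We prove Lemma \ref{sos}, first for smooth $F$ and $\psi$. We work in a plane $\{x_3={\rm const}\}$, with Cartesian derivatives in $(x_1,x_2)$. Put
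$$Y=\big(\dr_1\psi,(\dr_2+ix_1)\psi\big),\qquad\rho=|\psi|^2,\qquad J=\Im(\overline\psi Y),$$
$$\mathbf n=\nabla t=(1,-F_s),\qquad\mathbf n^\perp=(F_s,1).$$
Since $\dr_1=\dr_t$, $\dr_2=\dr_s-F_s\dr_t$ and $\dr_3=\dr_z-F_z\dr_t$, the definitions \eqref{P} mean that
$$(P_1,P_2)=Y-(w\,\mathbf n+iv\,\mathbf n^\perp)\psi,\qquad P_3=\dr_3\psi .$$
We expand $M$, using $w+qv=-p$ and $v+qw=-q'/2$:
$$M(P_1,P_2)=|Y|^2+2q\,\Im(\overline{Y_1}Y_2)+p\,\mathbf n\cdot\nabla\rho+q'\,\mathbf n^\perp\cdot J+|\mathbf n|^2(w^2+v^2+2qvw)\rho .$$
Next, $\curl J=2\Im(\overline{Y_1}Y_2)+\rho$ and $\Div\mathbf n=-F_{ss}$. Hence
\begin{align*}
\curl(qJ)&=q'\,\mathbf n^\perp\cdot J+2q\,\Im(\overline{Y_1}Y_2)+q\rho,\\
\Div(p\rho\,\mathbf n)&=p\,\mathbf n\cdot\nabla\rho+p'|\mathbf n|^2\rho-pF_{ss}\rho .
\end{align*}
By \eqref{ode}, $w^2+v^2+2qvw-p'=w^2-v^2=q-\Theta_0$. With $|\mathbf n|^2=1+F_s^2$ we arrive at
$$M(P_1,P_2)=|Y|^2-\Theta_0\rho+(q-\Theta_0)F_s^2\rho+pF_{ss}\rho+\curl(qJ)+\Div(p\rho\,\mathbf n).$$
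The last two terms integrate to zero because $p(0)=q(0)=0$. Adding $|P_3|^2$ and integrating in $x_3$ gives the second form of the lemma. An integration by parts in $s$, at fixed $t$, gives the first form.

In the coordinates $(t,s,z)$, both sides of the first form involve only $F$, $\nabla F$, $\psi$ and $\nabla\psi$. It therefore extends to Lipschitz $F$ by mollification and dominated convergence, and then to all admissible $\psi$ by density.

\section{One-dimensional model operators}\label{appB}

\paragraph{Proof of \eqref{qp}.}
By \eqref{ode},
\begin{equation}\label{qu}
(qu_0^2)'=-2vu_0^2 .
\end{equation}
Thus $qu_0^2$ first increases and then decreases. It vanishes at $0$ and at infinity, so $q\ge0$.

Let $a=(1-\Theta_0)/2>0$. Up to a constant factor,
$$u_0=\re^{-v^2/2}\int_0^\infty\zeta^{a-1}\re^{-\zeta^2-2v\zeta}\dx\zeta .$$
Indeed, the right side decays at infinity, and an integration by parts shows that it solves $-u''+v^2u=\Theta_0u$. Let $m_1$ and $m_2>0$ be the mean and the variance of the probability measure proportional to $\zeta^{a-1}\re^{-\zeta^2-2v\zeta}\dx\zeta$. Then
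$$w=-v-2m_1,\qquad1-q=4m_2,\qquad p=2m_1+4vm_2 .$$
In the variable $2v\zeta$, dominated convergence gives $m_1\sim a/(2v)$ and $m_2\sim a/(4v^2)$ as $v\to+\infty$. Hence $1-q\sim a/v^2$ and $p\sim2a/v$. All of \eqref{qp} follows.

\paragraph{Proof of \eqref{means}.}
We integrate by parts, using \eqref{qu} and the moments in (F1):
\begin{align*}
\int qu_0^2&=2\int v^2u_0^2=\Theta_0,\\
\int pu_0^2&=-\int u_0u_0'-\int vqu_0^2=\tfrac12u_0(0)^2-\int v^3u_0^2=C_1,\\
\int q^2u_0^2&=-\int w'qu_0^2=-\int v\,(u_0^2)'=1-\xi_0u_0(0)^2=1-\delta_0 .
\end{align*}

\paragraph{The effective form.}
The substitution $g=\re^{i\kappa S^3Z/6}\tilde g$ and a Fourier transform in $Z$ turn $\delta_0\|\mathsf Dg\|^2+\|g_Z\|^2$ into the direct integral of the operators
$$-\delta_0\dr_S^2+\big(\tfrac16\kappa S^3-\zeta\big)^2,\qquad\zeta\in\R .$$
After a dilation, this is $\delta_0^{3/4}\sqrt{\kappa/2}$ times the family $-\dr_x^2+(x^3/3-\zeta)^2$, $\zeta\in\R$. By \cite[Theorem 1.1]{FP}, the lowest eigenvalue of the latter family is minimal at $\zeta=0$, where it equals $\Xi$. The infimum of $\Q^{\rm eff}$ is therefore $\mm(\kappa)$.

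\end{document}
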